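\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Bins without Quotas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whitmeyer2026} shows that the undominated ways to summarize a regular source of information in \(k\) messages are given by hierarchical power diagrams with \(k\) cells, and that improving on one takes exactly one more message. I give a short proof of the full theorem. The idea is to let the message probabilities vary, so that a supporting hyperplane delivers each layer of the hierarchy directly.
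\end{abstract}

Anyone who reports information in a few words has to throw some of it away. A forecaster with a detailed model of tomorrow's weather, for instance, may have to issue one of four advisories to people whose decisions she does not know. Some rules for choosing the advisory are wasteful: another four-advisory rule would serve every listener at least as well, and some listeners better. \citet{whitmeyer2026} identifies the rules that are not wasteful. They classify in stages, first into broad categories and then into finer ones, and each stage compares affine scores. My question concerns the reason for this structure: \textbf{how little is needed to get from efficiency to hierarchy?}

\paragraph{The formal exercise.} A source produces a random posterior whose law \(\mu\) gives no mass to hyperplanes. A \textit{summary} is a law below \(\mu\) in the convex order, which is the order of \citet{blackwell1953} on distributions of posteriors. Whitmeyer's theorem, restated as Theorem~\ref{thm:main}, says that three properties of a summary with at most \(k\) support points are equivalent. It is maximal among such summaries; it comes from a hierarchical power diagram with \(k\) cells; and its smallest strict improvement has \(k+1\) support points. I prove this under his assumptions. Apart from Jensen's inequality, the outside results I use are Strassen's theorem and the finite-dimensional supporting hyperplane theorem.

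\paragraph{Approach.} The original proof gives every bin a quota, a fixed probability, and classifies the extreme points of the resulting set of barycenter vectors. I drop the quotas and skip the extreme points. Describe a bin by its \textit{moment}, which is its probability times its barycenter. Now take any group of two or more bins, and ask whether reshuffling their contents can change their moments slightly in every direction that preserves the total.

If it can, push two barycenters apart. This strictly improves the summary. If it cannot, a supporting hyperplane gives each bin an affine score, and the current assignment maximizes the total score. With no quotas to meet, the way to maximize the total is to send each posterior to a bin where it scores highest. So the group is already divided by a power diagram. Asking the same question of each subgroup builds the hierarchy.

For the converse, the same observation about scores shows that the moments of a hierarchical diagram determine the contents of its bins. An improvement must therefore keep those bins apart, and it has no spare message with which to do more.

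\subsection*{Related literature}

The theorem is due to \citet[Theorem~1.7]{whitmeyer2026}, and his is the only earlier proof I know. I keep three of its ideas: recursion on bins with equal scores, improvement by moving two barycenters apart, and the count of messages in his Lemma~3.4. He credits the second to \citet{kmsw2024}. What is new here is the passage from maximality to the diagram through the dichotomy above, which also makes a separate construction of a \((k+1)\)-message improvement unnecessary. Section~\ref{sec:compare} lists the steps that disappear.

\citet[Theorem~3.9 and Proposition~3.4]{bgmn2026} independently characterize the extreme barycenter vectors with fixed masses, for laws with bounded densities. They also show, using optimal transport, that masses and barycenters determine a hierarchical diagram.\footnote{For a single power diagram this is Theorem~4.5 of \citet{bpr2025}. Hierarchical diagrams appear earlier in \citet{ak2012}.} That uniqueness statement is also Whitmeyer's Lemma~3.2. He proves it by perturbation, but his introduction describes the stage-by-stage comparison of payoffs that I use instead.

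The tools are classical. The convex set of moments of randomized partitions goes back to \citet{dww1951}, and \citet{tsitsiklis1993} uses it to study quantizers. Repeated use of supporting hyperplanes underlies the lexicographic description of the faces of a convex set \citep{ml1997}.

\section{Setup \& main result}\label{sec:setup}

Let \(\Theta\) be a finite set of states, and let \(\mu\) be a Borel probability measure on the simplex of posteriors in \(\mathbb R^\Theta\). Write \(X\) for the convex hull of \(\supp\mu\) and \(H\) for the affine hull of \(X\). The following regularity condition is in force throughout.

\begin{assumption}\label{ass:regular}
\(\dim H\geq1\), and every affine hyperplane of \(H\) is \(\mu\)-null.
\end{assumption}

Consequently, two different affine functions on \(H\) agree only on a null set, and a convex subset of \(H\) with empty interior is null. Interiors of subsets of \(H\) are taken in \(H\).

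For laws \(\nu,\lambda\) on \(X\), the relation \(\nu\preceq\lambda\) means that \(\int\varphi\,\mathrm d\nu\leq\int\varphi\,\mathrm d\lambda\) for all continuous convex \(\varphi\colon X\to\mathbb R\). If in addition one of these inequalities is strict, then \(\nu\prec\lambda\).

\begin{definition}
A \textit{summary} is a law \(\nu\preceq\mu\), and \(\mathcal S_k(\mu)\) is the set of summaries with at most \(k\) support points. A member \(\nu\) of \(\mathcal S_k(\mu)\) is \textit{maximal} if \(\nu\prec\lambda\) holds for no \(\lambda\in\mathcal S_k(\mu)\). Its \textit{improvement complexity} \(\kappa_\mu(\nu)\) is the least number of support points of a finitely supported summary \(\lambda\) with \(\nu\prec\lambda\).\footnote{The proof of Theorem~\ref{thm:main} shows that such a \(\lambda\) exists.}
\end{definition}

\begin{definition}
Affine functions \(\ell_1,\ldots,\ell_s\) on \(H\) with distinct linear parts generate the \textit{power diagram} with cells \(Q_i\coloneqq\{p\in H\colon\ell_i(p)=\max_j\ell_j(p)\}\). To \textit{refine} a cell \(K\) by this diagram is to replace it with those sets \(K\cap Q_i\) that have nonempty interior. A \textit{hierarchical power diagram (HPD)} is the result of finitely many refinements, starting from the single cell \(H\).\footnote{Whitmeyer starts from an arbitrary power diagram. The only difference is that his first diagram may contain cells with empty interior. These are null, so both conventions give the same HPD summaries.}
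\end{definition}

The cells of an HPD are convex, and they partition \(H\) up to null sets. If the cells \(K_1,\ldots,K_r\) have positive masses \(z_i\) and distinct barycenters \(m_i\) under \(\mu\), the law \(\sum_iz_i\delta_{m_i}\) is an \textit{HPD summary}.

\begin{theorem}[\citealp{whitmeyer2026}]\label{thm:main}
For every \(k\geq1\) and \(\nu\in\mathcal S_k(\mu)\), the following are equivalent.
\begin{enumerate}[noitemsep,label=\textup{(\arabic*)}]
\item \(\nu\) is maximal in \(\mathcal S_k(\mu)\).
\item \(\nu\) is an HPD summary with exactly \(k\) support points.
\item \(\kappa_\mu(\nu)=k+1\).
\end{enumerate}
\end{theorem}

\section{An auxiliary problem}

In this section I set the convex order aside and ask how far the contents of bins can be rearranged.

A \textit{sorting} of a finite measure \(\rho\) on \(X\) is a finite family of nonnegative measures, its \textit{bins}, that sum to \(\rho\). The \textit{moment} of a bin \(\eta\) is
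\[v(\eta)\coloneqq\int p\,\eta(\mathrm dp)\in E,\qquad\text{where }E\coloneqq\operatorname{span}H\subseteq\mathbb R^\Theta.\]
The coordinates of a posterior sum to one, so those of \(v(\eta)\) sum to the mass of \(\eta\). The moment thus records both mass and barycenter. For the same reason, affine functions on \(H\) correspond one-to-one, by restriction, to linear functionals on \(E\), and
\begin{equation}\label{eq:score}
\int\ell\,\mathrm d\eta=\ell(v(\eta)).
\end{equation}

A sorting of \(\mu\) into nonzero bins, with masses \(z_i\) and barycenters \(m_i\), \textit{induces} the law \(\sum_iz_i\delta_{m_i}\). This is a summary by Jensen's inequality. In the other direction, I use the theorem of \citet[Theorem~8]{strassen1965} in the following form:\footnote{The theorem says that if \(\nu\preceq\lambda\), there are random vectors \(Y\sim\nu\) and \(Y'\sim\lambda\) with \(\mathbb E[Y'\mid Y]=Y\). For distinct \(m_i\), take bin \(i\) to be \(\Pr(Y=m_i,\ Y'\in\cdot\,)\). If a point is listed several times, divide its bin in proportion to the \(z_i\).}
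\begin{equation}\label{eq:strassen}
\text{if }\textstyle\sum_iz_i\delta_{m_i}\preceq\lambda,\text{ then }\lambda\text{ has a sorting with moments }z_im_i.
\end{equation}

Fix a sorting \((\mu_1,\ldots,\mu_k)\) of \(\mu\). For a \textit{group} \(I\subseteq\{1,\ldots,k\}\), let \(\mu_I\coloneqq\sum_{i\in I}\mu_i\), and set
\begin{align*}
Z_I&\coloneqq\bigl\{(v(\eta_i))_{i\in I}\colon(\eta_i)_{i\in I}\text{ is a sorting of }\mu_I\bigr\},\\
A_I&\coloneqq\bigl\{(w_i)_{i\in I}\in E^I\colon\textstyle\sum_{i\in I}w_i=v(\mu_I)\bigr\}.
\end{align*}
Mixtures of sortings are sortings, so \(Z_I\) is a convex subset of the affine space \(A_I\). Nothing fixes the masses of the \(\eta_i\).

\begin{definition}
The group \(I\) is \textit{slack} if \(|I|\geq2\) and \((v(\mu_i))_{i\in I}\) is an interior point of \(Z_I\) in \(A_I\).
\end{definition}

In words, a slack group can be re-sorted to produce any small change in its moments that preserves their sum. The next proposition contains all of the geometry behind the theorem.

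\begin{proposition}\label{prop:sorting}
Let \((\mu_1,\ldots,\mu_k)\) be a sorting of \(\mu\).
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item If every bin is nonzero and no group is slack, there is an HPD \((K_1,\ldots,K_k)\) with \(\mu_i=\mu|_{K_i}\) for all \(i\).
\item If \((K_1,\ldots,K_k)\) is an HPD and \(v(\mu_i)=v(\mu|_{K_i})\) for all \(i\), then \(\mu_i=\mu|_{K_i}\) for all \(i\).
\end{enumerate}
\end{proposition}

Both parts rest on the fact that a total score is maximized posterior by posterior. In (i), a supporting hyperplane supplies the scores, and they create a refinement. In (ii), a refinement supplies the scores, and equal moments give equal totals. The appendix has the complete proofs of this proposition and of the two lemmas below.

\section{Proof of the main theorem}

Two lemmas bring the convex order back. The first says that slack is wasteful, because it lets two barycenters move apart. They are allowed to coincide at the outset, and this is how I will handle unused messages.

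\begin{lemma}\label{lem:slack}
If a sorting of \(\mu\) into \(k\) nonzero bins has a slack group, the summary it induces is not maximal in \(\mathcal S_k(\mu)\).
\end{lemma}

The second says that an HPD summary leaves no room for improvement. The messages of a more informative summary can be relabeled at random to reproduce the moments of the cells. By Proposition~\ref{prop:sorting}(ii), they then reproduce the cells themselves, so each cell needs a message of its own.

\begin{lemma}\label{lem:rigid}
If \(\nu\) is an HPD summary with \(k\) support points and \(\nu\preceq\lambda\in\mathcal S_k(\mu)\), then \(\lambda=\nu\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)\(\Rightarrow\)(2). Let \(\nu\) have \(r\leq k\) support points. By \eqref{eq:strassen}, it is induced by a sorting of \(\mu\) into \(r\) nonzero bins. Divide the first bin into \(k-r+1\) identical measures. The resulting sorting has \(k\) nonzero bins and still induces \(\nu\). By Lemma~\ref{lem:slack}, it has no slack group. By Proposition~\ref{prop:sorting}(i), its bins are the restrictions of \(\mu\) to the cells of an HPD. Cells overlap only in null sets, so no two bins are identical. Hence \(r=k\), the barycenters are distinct, and \(\nu\) is an HPD summary.

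(2)\(\Rightarrow\)(1). This follows from Lemma~\ref{lem:rigid}.

(1)\(\Leftrightarrow\)(3). Every \(\nu\in\mathcal S_k(\mu)\) belongs to \(\mathcal S_{k+1}(\mu)\) and has fewer than \(k+1\) support points. By the first implication, applied with \(k+1\) in place of \(k\), it is not maximal there. Thus \(\kappa_\mu(\nu)\) is well defined and at most \(k+1\). By definition, \(\nu\) is maximal in \(\mathcal S_k(\mu)\) exactly when \(\kappa_\mu(\nu)>k\).
\end{proof}

\subsection{Understanding the simplification}\label{sec:compare}

Four pieces of the argument in \citet{whitmeyer2026} are no longer needed.

\begin{enumerate}
\item \textit{Diagrams with prescribed masses} (his Claim~A.1). With quotas, a supporting functional gives only the slopes of the scores. The intercepts must be found by solving a semidiscrete optimal transport problem. A functional on moments gives slopes and intercepts together.

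\item \textit{The structure of the feasible set} (his Proposition~2.1 and Claims~A.2--A.4). He proves compactness, finds the affine hull by inverting a covariance operator, and factors the exposed faces into products. I use only that \(Z_I\) is convex.

\item \textit{The construction of perturbations} (his Lemmas~3.1 and~3.3). He passes from a nonextreme vector to overlapping bins, and then inverts a second covariance operator to move two barycenters. Here the perturbation exists because the point being perturbed is interior.

\item \textit{The additional message} (his Lemma~3.5). He splits a bin with a hyperplane and verifies the improvement. Here the bound \(\kappa_\mu(\nu)\leq k+1\) is an instance of (1)\(\Rightarrow\)(2).
\end{enumerate}

\section{Summaries with fixed message probabilities}

Although the proof avoids the problem with quotas, it also solves it. Fix positive \(z_1,\ldots,z_k\) that sum to one, and let \(C\) be the set of \((m_1,\ldots,m_k)\in X^k\) with \(\sum_iz_i\delta_{m_i}\preceq\mu\). The following is Proposition~2.1(2) of \citet{whitmeyer2026}; see also \citet[Theorem~3.9]{bgmn2026}.

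\begin{corollary}
A vector \(M\in C\) is an extreme point of \(C\) if and only if it lists the barycenters of an HPD with cell masses \(z_1,\ldots,z_k\).
\end{corollary}
\begin{proof}
Let \(M\) be extreme, and use \eqref{eq:strassen} to sort \(\mu\) with moments \(z_im_i\). If a group were slack, a small nonzero \(\xi\in H-H\) could be transferred between the moments of two of its bins, in either direction. This leaves all masses unchanged, so \(M\) would be the midpoint of two distinct members of \(C\). Hence no group is slack, and Proposition~\ref{prop:sorting}(i) applies.

Conversely, let \(M\) come from an HPD \((K_i)_i\), and suppose \(M=(M'+M'')/2\) with \(M',M''\in C\). Choose sortings for \(M'\) and \(M''\) by \eqref{eq:strassen}. Their average is \((\mu|_{K_i})_i\), by Proposition~\ref{prop:sorting}(ii). In each of the two sortings, then, bin \(i\) is concentrated on \(K_i\). Since the cells overlap only in null sets, both sortings equal \((\mu|_{K_i})_i\), and \(M'=M''\).
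\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:sorting}}

Let \(\rho\leq\mu\) be a measure, and let \((\ell_i)_{i\in I}\) be affine functions on \(H\), not necessarily distinct. Set \(f\coloneqq\max_{i\in I}\ell_i\) and \(Q_i\coloneqq\{p\in H\colon\ell_i(p)=f(p)\}\). The \textit{total score} of a sorting \((\eta_i)_{i\in I}\) of \(\rho\) is \(\sum_i\int\ell_i\,\mathrm d\eta_i\). By \eqref{eq:score}, it depends only on the moments.

\begin{claim}\label{clm:score}
A sorting of \(\rho\) maximizes the total score if and only if each \(\eta_i\) is concentrated on \(Q_i\). In that case,
\[\sum_{j\colon\ell_j=\ell_i}\eta_j=\rho|_{Q_i}\qquad\text{for every }i\in I.\]
\end{claim}
\begin{proof}
The total score is at most \(\sum_i\int f\,\mathrm d\eta_i=\int f\,\mathrm d\rho\), with equality exactly when each \(\eta_i\) is concentrated on \(Q_i\). Sending each \(p\) to the first \(i\) with \(p\in Q_i\) attains this bound. The display follows because \(Q_j=Q_i\) when \(\ell_j=\ell_i\), while \(Q_j\cap Q_i\) is null otherwise.
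\end{proof}

\begin{proof}[Proof of (i)]
I maintain a partition of \(\{1,\ldots,k\}\) into groups, together with an HPD that has one cell \(K_I\) for each group \(I\) and satisfies \(\mu_I=\mu|_{K_I}\). Begin with one group and the cell \(H\).

Suppose some current group \(I\) has two or more members. It is not slack, so the supporting hyperplane theorem gives a nonconstant affine function on \(A_I\) whose maximum over \(Z_I\) is attained at \((v(\mu_i))_{i\in I}\).\footnote{The theorem says that if a point of a convex set \(Z\) is not interior to \(Z\) in a finite-dimensional affine space \(A\supseteq Z\), then it maximizes over \(Z\) some nonconstant affine function on \(A\). If \(Z\) has interior points, this is Theorem~11.6 of \citet{rockafellar1970}. Otherwise \(Z\) lies in a hyperplane of \(A\), and a function defining that hyperplane will do.} Up to an additive constant, this function is \(w\mapsto\sum_{i\in I}\ell_i(w_i)\) for linear functionals \(\ell_i\) on \(E\). The \(\ell_i\) are not all equal, because \(\sum_iw_i\) is constant on \(A_I\). By \eqref{eq:score}, \((\mu_i)_{i\in I}\) maximizes the total score among sortings of \(\mu|_{K_I}\).

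Split \(I\) into the classes \(J\) on which \(\ell_i\) is the same, and write \(Q_J\) for the common set \(Q_i\), \(i\in J\). Claim~\ref{clm:score} gives
\[\mu_J=\mu|_{K_I\cap Q_J}\qquad\text{for every class }J.\]
These measures are nonzero, so each convex set \(K_I\cap Q_J\) has nonempty interior. The scores of different classes have distinct linear parts, since if two differed by a constant, the lower one would have \(Q_J=\varnothing\). Replacing \(K_I\) by the sets \(K_I\cap Q_J\) is therefore a refinement, and it increases the number of groups. After at most \(k-1\) steps, every group is a singleton.
\end{proof}

\begin{proof}[Proof of (ii)]
Induct on the number of refinements. With none, the only bin is \(\mu\). Otherwise, let the last refinement replace a cell \(K\) by the cells \(K_i\), \(i\in I\), whose scores are the distinct functions \(\ell_i\). Merging the bins in \(I\) gives a sorting with the moments of the previous HPD. By the induction hypothesis, \(\mu_h=\mu|_{K_h}\) for \(h\notin I\), and \(\mu_I=\mu|_K\).

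Thus \((\mu_i)_{i\in I}\) and \((\mu|_{K_i})_{i\in I}\) both sort \(\mu|_K\). The second maximizes the total score, because \(\ell_i\) is highest on \(K_i\). So does the first, which has the same moments. As the \(\ell_i\) are distinct, Claim~\ref{clm:score} allows only one maximizer.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slack}}

\begin{proof}
Let the bins have masses \(z_h\) and barycenters \(m_h\), and let \(\nu\) be the induced summary. Pick \(i\neq j\) in a slack group. Set \(\xi\coloneqq m_i-m_j\) if this is nonzero, and otherwise let \(\xi\) be any nonzero vector in \(H-H\). For small \(\varepsilon>0\), the group can be re-sorted so that moment \(i\) gains \(\varepsilon\xi\), moment \(j\) loses \(\varepsilon\xi\), and the others stay fixed. The coordinates of \(\xi\) sum to zero, so no mass changes. The new sorting induces a law \(\lambda\in\mathcal S_k(\mu)\) in which \(m_i\) and \(m_j\) are replaced by
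\[m_i'\coloneqq m_i+\frac{\varepsilon}{z_i}\xi\qquad\text{and}\qquad m_j'\coloneqq m_j-\frac{\varepsilon}{z_j}\xi.\]
Both \(m_i\) and \(m_j\) lie strictly inside the segment from \(m_j'\) to \(m_i'\), and \(z_im_i+z_jm_j=z_im_i'+z_jm_j'\). Given a convex \(\varphi\), let \(a\) be the affine function on this segment that agrees with \(\varphi\) at its ends. Then
\[z_i\varphi(m_i)+z_j\varphi(m_j)\leq z_ia(m_i)+z_ja(m_j)=z_i\varphi(m_i')+z_j\varphi(m_j'),\]
and the inequality is strict for \(\varphi=\lVert\cdot\rVert^2\). Hence \(\nu\prec\lambda\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid}}

\begin{proof}
Let \(\nu=\sum_{i=1}^kz_i\delta_{m_i}\) come from the HPD \((K_1,\ldots,K_k)\), and let \(\lambda\) have masses \(t_j>0\) at distinct points \(y_1,\ldots,y_s\), where \(s\leq k\). Applying \eqref{eq:strassen} to \(\lambda\preceq\mu\) gives a sorting \((\theta_j)_j\) of \(\mu\) with moments \(t_jy_j\). Applying it to \(\nu\preceq\lambda\) gives fractions \(\pi_{ij}\geq0\), the share of atom \(j\) placed in bin \(i\), with
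\[\sum_i\pi_{ij}=1\qquad\text{and}\qquad\sum_j\pi_{ij}t_jy_j=z_im_i.\]
The measures \(\sum_j\pi_{ij}\theta_j\) therefore sort \(\mu\) with moments \(z_im_i\). By Proposition~\ref{prop:sorting}(ii),
\[\sum_j\pi_{ij}\theta_j=\mu|_{K_i}\qquad\text{for every }i.\]
If \(\pi_{ij}>0\), then \(\theta_j\) is concentrated on \(K_i\). Since \(0\neq\theta_j\leq\mu\) and cells overlap only in null sets, each column of \(\pi\) has exactly one nonzero entry, which equals one. Each row has a nonzero entry, because \(z_i>0\). With \(k\) rows and at most \(k\) columns, \(\pi\) is a permutation matrix. So \(\lambda=\nu\).
\end{proof}

\end{document}
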